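\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A counting proof for the bullet problem with discrete speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gun fires at unit intervals, the bullets have independent speeds uniform on a set of $n\geq 3$ values, and bullets that meet are destroyed. Dygert, Kinzel, Junge, Raymond, Slivken and Zhu proved that the first bullet can survive if it has the second largest speed, and cannot if it has the smallest. We deduce both statements from one elementary counting inequality, an instance of the Kraft--McMillan inequality for uniquely decodable codes. The proof also covers arbitrary i.i.d.\ spacings and an open set of speed distributions.
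\end{abstract}

\maketitle

\section{Introduction}

In the bullet process, a gun shoots bullets along a half-line at random speeds, and bullets that meet destroy one another. The basic question is how fast the first bullet must be to have a chance of flying forever. For speeds uniform on $(0,1)$, a nontrivial critical speed is conjectured. For speeds uniform on a finite set, Dygert, Kinzel, Junge, Raymond, Slivken and Zhu \cite{DKJ} proved that a transition occurs. This note gives a short and self-contained proof of their theorem.

Fix $n\geq 3$ and a set $S$ of speeds $0<s_n<\cdots<s_2<s_1<\infty$. For $i\geq 1$, bullet $b_i$ leaves the origin at time $i$ with constant speed $s(b_i)$. The speeds are independent, with a common law $\mu$ on $S$. Whenever two or more bullets occupy the same point, they are all annihilated. A bullet \emph{survives} if this never happens to it, and \emph{perishes} otherwise.

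\begin{thm}[\cite{DKJ}]\label{thm:main}
If $\mu$ is uniform on $S$, then
\begin{enumerate}[(i)]
\item $\P[b_1\text{ survives}\mid s(b_1)=s_2]>0$;
\item $\P[b_1\text{ survives}\mid s(b_1)=s_n]=0$.
\end{enumerate}
\end{thm}

It is also shown in \cite{DKJ} that exponential spacings may replace unit spacings, and that (i) holds for some $\mu$ with $\mu(s_2)<\mu(s_1)$. Our argument gives these extensions in the following form.

\begin{thm}\label{thm:general}
Let the gaps between firing times be i.i.d., positive and independent of the speeds, and let $\mu$ give positive mass to every element of $S$. Then conclusion \textup{(i)} holds if $\mu(s_1)\leq\mu(s_2)$, and conclusion \textup{(ii)} holds if $\mu(s_n)\leq\mu(s_{n-1})$. Both hold for every $\mu$ sufficiently close to uniform.
\end{thm}

\subsection{Relation to ballistic annihilation}

Exchanging time and space turns the bullet process into one-sided \emph{ballistic annihilation}, in which all particles start at once from different points. Several survival proofs are known there for three speeds. Sidoravicius and Tournier \cite{ST} compare an exploration of the Poisson configuration with a random walk. This gives survival when $\mu(s_2)>\mu(s_1)$, and a refinement reaches slightly past the uniform measure in the symmetric case. Haslegrave, Sidoravicius and Tournier \cite{HST} found the exact threshold $1/4$ in the symmetric case, and Junge and Lyu \cite{JL} bounded the thresholds in the asymmetric case. We do not aim at such quantitative results.

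\subsection{History}

The bullet problem goes back to a puzzle of Wilson \cite{IBM}. Broutin and Marckert \cite{BM} found the law of the number of survivors among finitely many bullets with atomless speeds. Meisel \cite{Mei} proved, in the absence of triple collisions, that infinitely many bullets survive when the set of speeds is finite.

The only earlier proof of Theorem~\ref{thm:main} for general $n$ that we know is the original one. For (i), it controls the dependence that a collision creates among later bullets, derives a recursive distributional inequality, and identifies the resulting fixed point with a hitting time of a biased random walk. For (ii), it applies a reflected form of (i) and the ergodic theorem to a two-sided process. None of these steps is needed here.

Several of our ingredients are borrowed. Lemma~\ref{lem:count} is an instance of McMillan's inequality \cite{McM}, and the power trick in its proof is due to Karush \cite{Kar}. Cutting a configuration at its survivors is familiar from, for example, the skyline process of \cite{HST}. Summing over the self-annihilating stretches behind the first bullet is suggested in \cite{Mei} as an approach to the continuous problem. Both \cite{DKJ} and \cite{ST} obtain a strict gain from one finite configuration, as we do. The contribution of this note is to treat the self-annihilating stretches as a code, and to observe that this proves both halves of the theorem.

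\subsection{Overview of proofs}

If a first bullet of speed $s_2$ perishes, then the bullets between it and its destroyer annihilate one another inside a triangle. We call their sequence of speeds a filler. Any such filler also fits in the strip between two bullets of speed $s_2$. Fillers of these strips can be placed side by side without interacting, and can then be recovered by looking at the survivors. Hence their total weight is at most $1$. Some filler fits in the strip but not in the triangle, so the probability of perishing is less than $1$.

For (ii), the same comparison shows that the fillers between two slowest bullets have total weight less than $1$. This is too little for slowest survivors to recur.

\section{A second fastest bullet can survive}\label{sec:fast}

In this section and the next, $\mu$ is uniform and the spacings are $1$. A bullet fired at time $i$ with speed $v$ passes the point $x$ at time $t=i+x/v$. Bullets cannot change order without colliding. So, for as long as neither $b_i$ nor $b_j$ has been annihilated, the bullets fired between them stay strictly between their paths and evolve as if no other bullet had been fired.

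\subsection{Obtaining a counting inequality}

A \emph{word} is a finite sequence $u$ of elements of $S$, of length $|u|\geq 0$. To \emph{fire} $u$ is to fire bullets with these speeds at times $1,\dots,|u|$, and no others. For $v,w\in S$, call $u$ a \emph{$(v,w)$-filler} if, when it is fired, all its bullets perish and their paths lie in the region
\begin{equation}\label{eq:region}
x/v<t<|u|+1+x/w,\qquad x\geq 0.
\end{equation}
In other words, they touch neither the path of a speed-$v$ bullet fired just before $u$, nor that of a speed-$w$ bullet fired just after it. The region is convex and contains the firing points, so it is enough to check \eqref{eq:region} at the collisions. Let $\F(v,w)$ be the set of $(v,w)$-fillers, which includes the empty word, and put
\[
Z(v,w)=\sum_{u\in\F(v,w)}n^{-|u|-1}.
\]

\begin{lemma}\label{lem:count}
For every $v\in S$ we have $Z(v,v)\leq 1$.
\end{lemma}

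\begin{proof}
Take $u_1,\dots,u_r\in\F(v,v)$ and fire the word $y=v\,u_1\,v\,u_2\cdots v\,u_r$. The $r$ inserted bullets of speed $v$ follow parallel lines. By \eqref{eq:region}, the fillers perish in disjoint open strips that avoid these lines (see Figure~\ref{fig:code}). So the survivors are exactly the inserted bullets, and therefore $y$ determines $u_1,\dots,u_r$.

Let $Z_L$ be the part of the sum $Z(v,v)$ with $|u|<L$. Expanding $Z_L^r$ gives a sum of $n^{-|y|}$ over \emph{distinct} words $y$ with $1\leq|y|\leq rL$. There are $n^\ell$ words of length $\ell$, so $Z_L^r\leq rL$. Letting $r\to\infty$ gives $Z_L\leq 1$, and $L$ is arbitrary.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.75]
\draw[->] (0.3,0)--(10.9,0) node[right]{$t-x/s_2$};
\draw[->] (0.3,0)--(0.3,3.7) node[above]{$x$};
\foreach \p in {1,4,5} \draw[very thick] (\p,0)--(\p,3.5);
\draw (2,0)--(2.5,.5)--(3,0);
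\draw (7,0)--(8,1)--(8,0);
\draw (6,0)--(9,3)--(9,0);
\draw[dashed] (10,0)--(10,3.5);
\draw[dotted,thick] (10,0)--(8.4,1.6);
\foreach \p/\q in {1/2,2/3,3/1,4/2,5/2,6/3,7/3,8/2,9/2}
  \node[below] at (\p,0) {$s_{\q}$};
\end{tikzpicture}
\caption{Three $(s_2,s_2)$-fillers, the second one empty, drawn so that speed $s_2$ is vertical. The survivors (bold) mark where each filler begins. The third filler meets the dotted line of speed $s_1$, so it is not an $(s_2,s_1)$-filler.}
\label{fig:code}
\end{figure}

\subsection{Making the inequality strict}

Write $c^md^m$ for the word consisting of $m$ copies of $c$ followed by $m$ copies of $d$.

\begin{lemma}\label{lem:nested}
If $c<d$ are in $S$ and $m\geq1$, then $c^md^m$ belongs to both $\F(c,c)$ and $\F(d,d)$. Its first and last bullets each travel the distance $(2m-1)/(1/c-1/d)$.
\end{lemma}

\begin{proof}
Bullets of equal speed never meet, so the bullets annihilate in nested pairs, ending with the first and the last. This gives the distance. Every collision satisfies $t=i+x/c=j+x/d$ for some $1\leq i<j\leq 2m$. So \eqref{eq:region} holds both with $v=w=c$ and with $v=w=d$.
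\end{proof}

\begin{prop}\label{prop:fast}
$Z(s_2,s_1)<1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:count}, it suffices to show that $\F(s_2,s_1)\subsetneq\F(s_2,s_2)$. The inclusion is immediate from \eqref{eq:region}. By Lemma~\ref{lem:nested}, the word $s_3^ms_2^m$ is in $\F(s_2,s_2)$. For large $m$, its last bullet travels beyond $x=(1/s_2-1/s_1)^{-1}$, where it meets the line $t=2m+1+x/s_1$. The word is then not in $\F(s_2,s_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
Suppose that $b_1$ has speed $s_2$ and perishes. Only bullets of speed $s_1$ can hit it, and two of those never meet, so it collides with exactly one bullet $b_j$. The bullets $b_2,\dots,b_{j-1}$ are trapped between the paths of $b_1$ and $b_j$, so their speeds form an $(s_2,s_1)$-filler $u$. The probability that the speeds after $b_1$ begin with the word $u\,s_1$ is $n^{-|u|-1}$. Summing over $u$,
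\[
\P[b_1\text{ perishes}\mid s(b_1)=s_2]\leq Z(s_2,s_1)<1.\qedhere
\]
\end{proof}

\section{A slowest bullet perishes}\label{sec:slow}

The same two lemmas bound the weight of what can lie between two slowest survivors.

\begin{prop}\label{prop:slow}
$Z(s_n,s_n)<1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:count}, it suffices to show that $\F(s_n,s_n)\subsetneq\F(s_{n-1},s_{n-1})$. Let $(t,x)$ be a collision in a word $u\in\F(s_n,s_n)$. Then $t>x/s_n\geq x/s_{n-1}$. One of the colliding bullets has speed at least $s_{n-1}$, so also $t\leq|u|+x/s_{n-1}$. This proves the inclusion.

By Lemma~\ref{lem:nested}, the word $s_{n-1}^ms_{n-2}^m$ is in $\F(s_{n-1},s_{n-1})$. For large $m$, its first bullet travels beyond $x=(1/s_n-1/s_{n-1})^{-1}$, where it meets the line $t=x/s_n$. The word is then not in $\F(s_n,s_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
Let $A_i$ be the event that $b_i$ has speed $s_n$ and survives. A bullet of speed $s_n$ never meets an earlier bullet, and while it is alive it separates the earlier bullets from the later ones. So $A_i$ is determined by $s(b_i),s(b_{i+1}),\dots$, through the same rule for every $i$. In particular, $\alpha=\P[A_i]$ does not depend on $i$. Likewise, the disjoint events $A_i\setminus\bigcup_{j>i}A_j$ all have the same probability, which must be $0$.

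Thus, almost surely on $A_1$, there is a least $j\geq 2$ for which $A_j$ occurs. None of $b_2,\dots,b_{j-1}$ survives: a survivor of speed $s_n$ would contradict the choice of $j$, and a faster one would run into $b_1$. These bullets are trapped between the paths of $b_1$ and $b_j$, so their speeds form an $(s_n,s_n)$-filler $u$. By independence, the probability that the speeds begin with the word $s_n\,u$ and that $A_{|u|+2}$ occurs is $n^{-|u|-1}\alpha$. Summing over $u$ gives
\[
\alpha\leq Z(s_n,s_n)\,\alpha .
\]
By Proposition~\ref{prop:slow}, $\alpha=0$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Other measures and spacings}\label{sec:general}

For the extension, we replace counts of words by probabilities.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $p_i=\mu(s_i)$, and let $t_i$ be the firing time of $b_i$. For $k\geq0$, let $E_k(v,w)$ be the event that $b_2,\dots,b_{k+1}$, fired on their own, all perish with their paths in the region
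\[
t_1+x/v<t<t_{k+2}+x/w .
\]
This event depends only on their $k$ speeds and on the $k+1$ gaps between $t_1$ and $t_{k+2}$. Put $Y(v,w)=\sum_{k\geq0}\P[E_k(v,w)]$.

We first show that $\mu(v)Y(v,v)\leq1$. Given $k_1,\dots,k_r\geq0$, split the first $\ell=\sum_j(k_j+1)$ bullets into consecutive groups of sizes $k_j+1$. Consider the event that, for each $j$, the $j$th group is led by a bullet of speed $v$ and the corresponding shift of $E_{k_j}(v,v)$ occurs. Different groups use different speeds and gaps, so this event has probability $\prod_j\mu(v)\P[E_{k_j}(v,v)]$. On it, the leaders are exactly the survivors when only the first $\ell$ bullets are fired. So for fixed $r$ and $\ell$ these events are disjoint, and
\[
\Bigl(\mu(v)\sum_{k<L}\P[E_k(v,v)]\Bigr)^r\leq rL .
\]
The bound follows as in Lemma~\ref{lem:count}.

The inclusions $E_k(s_2,s_1)\subseteq E_k(s_2,s_2)$ and $E_k(s_n,s_n)\subseteq E_k(s_{n-1},s_{n-1})$ hold for the same reasons as before. The nested words of Propositions~\ref{prop:fast} and~\ref{prop:slow} belong to the larger events whatever the gaps are. Their outer bullets travel a fixed positive multiple of $t_{2m+1}-t_2$, which tends to infinity almost surely. The distance needed to meet the relevant boundary line is a fixed multiple of a single gap. So we may choose $m$, not depending on $\mu$, such that each word falls outside the smaller event with probability at least $1/2$ over the gaps. Therefore
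\[
Y(s_2,s_1)\leq\frac1{p_2}-\frac{(p_2p_3)^m}{2},
\qquad
Y(s_n,s_n)\leq\frac1{p_{n-1}}-\frac{(p_{n-2}p_{n-1})^m}{2}.
\]

The event $A_i$ now depends only on the speeds of $b_i,b_{i+1},\dots$ and the gaps after $t_i$. The two proofs of Theorem~\ref{thm:main} thus give
\[
\P[b_1\text{ perishes}\mid s(b_1)=s_2]\leq p_1Y(s_2,s_1)
\qquad\text{and}\qquad
\alpha\leq p_nY(s_n,s_n)\,\alpha .
\]
Hence (i) and (ii) hold, respectively, whenever
\[
\frac{p_1}{p_2}<1+\frac{p_1(p_2p_3)^m}{2}
\qquad\text{and}\qquad
\frac{p_n}{p_{n-1}}<1+\frac{p_n(p_{n-2}p_{n-1})^m}{2}.
\]
The first condition is met if $p_1\leq p_2$, and the second if $p_n\leq p_{n-1}$. By continuity, both are met in a neighborhood of the uniform measure.
\end{proof}

\end{document}
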